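\documentclass[a4paper,reqno]{amsart}
\usepackage{amssymb}
\title{Finite-gap minimal tori and Klein bottles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{Proposition}{Proposition}
\newtheorem{Definition}{Definition}
\newtheorem{Theorem}{Theorem}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\sn}{sn}
\DeclareMathOperator{\cn}{cn}
\DeclareMathOperator{\dn}{dn}
\DeclareMathOperator{\Ec}{Ec}
\DeclareMathOperator{\Es}{Es}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\m}{\mathbf{m}}
\let\le\leqslant
\let\ge\geqslant
\begin{document}
\begin{abstract}
We describe all metrics of revolution on the torus and the Klein bottle
that are extremal for some normalized Laplace eigenvalue $\Lambda_k,$
and we find $k.$ Their conformal factors are finite-gap potentials.
Penskoi's generalized Lawson surfaces have at most one gap. We construct
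families with any number of gaps, which are linearly full in spheres of
arbitrarily high dimension. We also show that, over metrics of
revolution, the supremum of $\Lambda_k$ equals $8\pi(k+1)$ on the Klein
bottle for $k\ge2$ and $8\pi k$ on the torus for even $k,$ and that the
Kao--Lai--Osting conjecture holds for these metrics for all $k.$
As a consequence, no metric of revolution is maximal for $k\ge2.$
\end{abstract}
\maketitle

\section{Introduction}

\subsection{The Hill equation and the statement of the main Theorems}

Consider the Hill equation
\begin{equation}\label{Hill}
\varphi''(y)+\rho(y)\varphi(y)=z\varphi(y)
\end{equation}
with a smooth real potential $\rho$ of period $T.$ Let $D(z)$ be half
the trace of its monodromy matrix and let
$\Sigma=\{z\in\R:|D(z)|\le1\}$ be the spectrum. The quasimomentum
$\kappa$ is the continuous non-increasing function on $\R$ that vanishes
to the right of $\Sigma,$ is constant on each gap and satisfies
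$D=\cos T\kappa$ on $\Sigma.$

The potential is called $n$-gap if
\begin{equation}\label{Sigma}
\Sigma=(-\infty,e_0]\cup[e_1,e_2]\cup\dots\cup[e_{2n-1},e_{2n}],
\qquad e_0<e_1<\dots<e_{2n}.
\end{equation}
We call these intervals the zones $\Sigma_0,\dots,\Sigma_n$ and the
points $e_i$ the edges. The $j$-th gap is $(e_{2j-2},e_{2j-1}).$

Such potentials have the following classical description,
see~\cite{DMN,MO,MvM,Moser}. For any set~\eqref{Sigma} put
$R(z)=\prod_i(z-e_i).$ Let $Z(z)=\prod_{j=1}^n(z-\zeta_j)$ be the monic
polynomial for which $Z/\sqrt{R}$ has zero integral over every gap. It
has one root in each gap. Put
\begin{equation}\label{kappa}
\kappa(z)=\int_{\Sigma\cap[z,\infty)}\frac{|Z(s)|\,ds}{2\sqrt{|R(s)|}}.
\end{equation}
Let a point $(\mu_j,\sqrt{R(\mu_j)})$ move along the oval over the
$j$-th closed gap according to the Dubrovin equations
$\mu_j'=2\sqrt{R(\mu_j)}\big/\prod_{i\ne j}(\mu_j-\mu_i).$ The initial
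position of these $n$ points is called the \emph{phase}. Put
\begin{equation}\label{rho}
P(z,y)=\prod_{j=1}^n(z-\mu_j(y)),\qquad
\rho(y)=\sum_{i=0}^{2n}e_i-2\sum_{j=1}^n\mu_j(y).
\end{equation}
This potential has period $T$ if and only if $T\kappa\in\pi\Z$ on all
gaps. Its spectrum and quasimomentum are then~\eqref{Sigma}
and~\eqref{kappa}, and every $T$-periodic $n$-gap potential arises in
this way. The potential is even if and only if all $\mu_j(0)$ are edges.
For $z\in\Sigma$ equation~\eqref{Hill} has a solution $\psi_z,$ real if
$z$ is an edge, such that
\begin{equation}\label{psi}
|\psi_z|^2=|P(z,\cdot)|,\qquad
\im(\psi_z'\bar\psi_z)=\sqrt{|R(z)|},\qquad
\psi_z(y+T)=e^{iT\kappa(z)}\psi_z(y).
\end{equation}

By a \emph{metric of revolution} on the torus or the Klein bottle we
mean a smooth metric invariant under a non-trivial circle action. By
uniformization it has the form
\begin{equation}\label{g}
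g=\tfrac12\rho(y)(dx^2+dy^2),\qquad\rho(y+T)=\rho(y)>0,
\end{equation}
on one of the surfaces
$$
\mathbb{T}^2_{T,\theta}=\R^2/\langle(2\pi,0),(\theta,T)\rangle,\qquad
\mathbb{KL}_T=\R^2/\{(x,y)\sim(x+\pi,-y)\sim(x,y+T)\}.
$$
In the second case $\rho$ is even. We write
$\Lambda_k(M,g)=\lambda_k(M,g)\Area(M,g),$ where
$0=\lambda_0<\lambda_1\le\dots$ are the eigenvalues of the
Laplace--Beltrami operator.

\begin{Definition}
Let $\rho$ be $n$-gap. An integer $m$ is admissible if $m^2\in\Sigma$
and the function $\Psi_m(x,y)=\psi_{m^2}(y)e^{imx}$ descends to the
surface. A tuple $\m=(m_0,\dots,m_n)$ is admissible if each $m_j$ is
admissible and $m_j^2\in\Sigma_j.$
\end{Definition}

On the torus, $m$ with $m^2\in\Sigma$ is admissible exactly when
$T\kappa(m^2)+m\theta\in2\pi\Z.$ On the Klein bottle, $m^2$ has to be an
edge, $T\kappa(m^2)\in2\pi\Z,$ and $\psi_{m^2}$ has to have the parity
of $m.$ For an admissible tuple put $A(z)=\prod_j(z-m_j^2)$ and
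\begin{gather}
F_\m=\left(\frac{\Psi_{m_0}}{\sqrt{|A'(m_0^2)|}},\dots,
\frac{\Psi_{m_n}}{\sqrt{|A'(m_n^2)|}}\right),\label{F}\\
H(\m)=\sum_{p=0}^{2n}e_p-2\sum_{j=0}^nm_j^2
+2i\sum_{j=0}^n\frac{m_j\sqrt{|R(m_j^2)|}}{|A'(m_j^2)|}\in\mathbb{C}.
\label{H}
\end{gather}

Our first result is a classification.

\begin{Theorem}\label{classification}
Let $g$ be a metric~\eqref{g} on $\mathbb{T}^2_{T,\theta}$ or
$\mathbb{KL}_T.$

1) The metric $g$ is induced by a minimal immersion into a unit sphere
of some dimension if and only if $\rho$ is finite-gap and $0$ lies in
the convex hull of the numbers $H(\m),$ where $\m$ runs over the
admissible tuples. Up to constant factors, these are all the metrics of
revolution extremal for some $\Lambda_k.$

2) If $0=\sum_is_iH(\m^{(i)})$ is a convex combination, then the direct
sum of the maps $\sqrt{s_i}F_{\m^{(i)}}$ is such an immersion.

3) In this case $g$ is extremal for $\Lambda_k$ with
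$k=\sum_{m\in\Z}N_m,$ where $N_m$ is as follows.
\begin{itemize}
\item On the torus, $N_m$ is the number of $t\in m\theta+2\pi\Z$ with
$|t|<T\kappa(m^2).$ One adds $1$ if $T\kappa(m^2)\in m\theta+2\pi\Z$
and $m^2\in[e_{2j-2},e_{2j-1})$ for some $j.$
\item On the Klein bottle, $N_m$ is the number of integers $p$ with
$2\pi p<T\kappa(m^2),$ where $p\ge0$ for even $m$ and $p\ge1$ for odd
$m.$ One adds $1$ if $T\kappa(m^2)\in2\pi\Z,$
$m^2\in[e_{2j-2},e_{2j-1})$ and $\psi_{e_{2j-1}}$ has the parity of $m.$
\end{itemize}
The value of $\Lambda_k$ is $2\pi T(\sum e_i-2\sum\zeta_j)$ on the torus
and half of this on the Klein bottle.

4) The closing conditions are solvable for every $n.$ Namely, fix
integers $m_j$ with $|m_0|<\dots<|m_n|,$ integers
$\ell_1>\dots>\ell_n>0$ and real numbers $\omega_j$ with
$$
\omega_0\ge\pi\ell_1\ge\omega_1\ge\dots\ge\pi\ell_n\ge\omega_n\ge0.
$$
There is $T_*\ge0$ such that a set~\eqref{Sigma} satisfying
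\begin{equation}\label{closing}
m_j^2\in\Sigma_j,\qquad T\kappa(m_j^2)=\omega_j,\qquad
T\kappa=\pi\ell_j\ \text{ on the $j$-th gap}
\end{equation}
exists if and only if $T>T_*.$ This set is unique.
\end{Theorem}

On $\mathbb{T}^2_{T,\theta}$ the tuple in~\eqref{closing} is admissible
exactly when $\omega_j\in-m_j\theta+2\pi\Z.$ So for given $T$ and
$\theta$ the candidate spectra are listed by integers, and what remains
is the finite test of statement~1).

The flat metrics have $n=0.$ For $n=1$ and edges $a^2<b^2<c^2$ one gets
$H(a,b)=c^2-a^2-b^2$ and $H(a,c)<0.$ The test becomes $c^2\ge a^2+b^2,$
and statement~2) returns the surfaces $T_{a,b,c}$ of
Penskoi~\cite{Penskoi2015}. The next theorem extends both these surfaces
and the Lawson surfaces $\tau_{a,b}$ to any number of gaps.

\begin{Theorem}\label{families}
Let $n\ge1,$ let $\ell_1>\dots>\ell_n>0$ be integers without a common
divisor, and put $\ell_0=\ell_1,$ $\ell_{n+1}=0.$ In statements 1)--3)
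let $0<m_0<\dots<m_n$ be integers without a common divisor such that
\begin{equation}\label{spacing}
m_0^2\le m_{j+1}^2-m_j^2\quad\text{for }1\le j<n.
\end{equation}

1) There are a unique $T$ and a unique set~\eqref{Sigma} such that
$T\kappa=\pi\ell_j$ on the $j$-th gap and
$$
e_0=m_0^2,\qquad e_{2j-1}=m_j^2,\qquad
\sum_{j=1}^n(e_{2j}-e_{2j-1})=m_0^2.
$$
For every phase, $F_\m$ is a doubly periodic minimal immersion of
$\R^2,$ linearly full in $\mathbb{S}^{2n+1}.$ For $n=1$ its image is the
Lawson surface $\tau_{m_0,m_1}.$

2) Let $\tau_{\m,\ell}$ be the quotient of $\R^2$ by all maps
$(x,y)\mapsto(x+x_0,\pm y+y_0)$ that preserve $F_\m.$ There are three
subcases.
\begin{itemize}
\item[I)] If $m_0+m_1$ is odd, then for exactly one phase, up to shifts
of $y,$ the surface $\tau_{\m,\ell}$ is the Klein bottle
$\mathbb{KL}_{2T}.$
\item[II)] If $m_j\equiv\ell_j\pmod2$ for $0\le j\le n,$ then
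$\tau_{\m,\ell}$ is the torus $\mathbb{T}^2_{T,\pi}.$
\item[III)] In all remaining cases $\tau_{\m,\ell}$ is the torus
$\mathbb{T}^2_{2T,0}.$
\end{itemize}

3) Suppose in addition that $m_0^2\le2m_1+1$ and $\ell_1^2m_0\le m_1.$
Put
$$
S=m_0+\sum_{j=1}^n(\ell_j-\ell_{j+1})(2m_j+1),
$$
and let $\chi$ be the number of changes of parity in the sequence
$m_1,\dots,m_n,1.$ Then the metric on $\tau_{\m,\ell}$ is extremal for
$\Lambda_k,$ where
$$
\text{I) }k=S-2n-1+\chi,\qquad\text{II) }k=S-2n-1,\qquad
\text{III) }k=2S-2n-1.
$$

4) Let $n\ge2$ and let $0\le a<b<c<m_2<\dots<m_n$ be integers with
$c^2>a^2+b^2.$ There is $\varepsilon>0,$ depending only on these
integers, with the following property. If $\ell_2<\varepsilon\ell_1,$
then for some $T$ there is a set~\eqref{Sigma} with $T\kappa=\pi\ell_j$
on the $j$-th gap and
$$
e_0=a^2,\quad e_1=b^2,\quad e_2=c^2,\quad e_{2j-1}=m_j^2\quad(j\ge2),
$$
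such that for every phase suitable positive multiples of
$\Psi_a,\Psi_b,\Psi_c,\Psi_{m_2},\dots,\Psi_{m_n}$ form a minimal
immersion of $\mathbb{T}^2_{2T,0}.$ It is linearly full in
$\mathbb{S}^{2n+3}$ if $a>0$ and in $\mathbb{S}^{2n+2}$ if $a=0.$ If
$a+b$ and $c+m_2$ are odd, then for one of the phases it descends to
$\mathbb{KL}_{2T}.$
\end{Theorem}

Condition~\eqref{spacing} always holds when $m_0=1.$ For example,
$\m=(1,4,5)$ and $\ell=(2,1)$ give a two-gap Klein bottle in
$\mathbb{S}^5$ extremal for $\Lambda_{17}.$ Together with the surfaces
$T_{0,b,c}$ in $\mathbb{S}^4,$ Theorem~\ref{families} provides
infinitely many linearly full minimal Klein bottles in every sphere
$\mathbb{S}^d,$ $d\ge3.$

Our last result decides which of all these metrics can be maximal.

\begin{Theorem}\label{bounds}
Let $g$ be any metric of revolution and let $k\ge2.$

1) On the Klein bottle $\Lambda_k(\mathbb{KL},g)<8\pi(k+1).$ This bound
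is sharp for every $k\ge2.$

2) On the torus $\Lambda_k(\mathbb{T}^2,g)<8\pi k$ if $k$ is even, and
this bound is sharp. If $k$ is odd, then
$\Lambda_k(\mathbb{T}^2,g)<8\pi(k-1)+8\pi^2/\sqrt3.$

3) The metric $g$ is not maximal for $\Lambda_k.$
\end{Theorem}

We do not know the best constant on the torus for odd $k\ge3.$

\subsection{Minimal tori of revolution in spheres}

Harmonic tori in spheres are encoded by spectral curves, see the papers
by Hitchin~\cite{Hitchin} and Burstall~\cite{Burstall}. The difficult
part of that description is the closing conditions. For tori with a
circle symmetry, Hsiang and Lawson~\cite{HL} treated $\mathbb{S}^3$ and
Ferus and Pedit~\cite{FP} treated $\mathbb{S}^4.$

Uhlenbeck~\cite{Uhlenbeck} observed that equivariant harmonic maps into
spheres are governed by the Neumann system. The relation between this
system and finite-gap potentials, including the identity $|F_\m|=1,$ is
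classical, see~\cite{MvM,Moser}. The local part of our construction
therefore rests on known ideas. What we add is the criterion for an
arbitrary metric of revolution, whose immersion is not assumed to be
equivariant, and the solution of the closing conditions for all $n.$

The closest result on the closing conditions known to us is due to
Morozov~\cite{Morozov}, who studied equivariant harmonic tori in
$\mathbb{S}^3$; see also Carberry and Ogilvie~\cite{CO}. In our terms
Morozov proved statement~4) of Theorem~\ref{classification} for $n=1$
and $\m=(0,1),$ with an explicit $T_*,$ by computations with elliptic
integrals. We compare instead the conformal maps onto comb domains
introduced by Marchenko and Ostrovskii~\cite{MO}.

\subsection{Extremal and maximal metrics}

A metric is \emph{maximal} for $\Lambda_k$ if it attains the supremum of
$\Lambda_k$ over all metrics on the surface. It is \emph{extremal} if,
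along every analytic deformation, the product of the two one-sided
derivatives of $\Lambda_k$ is non-positive. Let $N(2)$ be the number of
eigenvalues less than $2,$ including $\lambda_0.$

\begin{Theorem}[Nadirashvili \cite{Nadirashvili}, El Soufi and Ilias
\cite{EI}]\label{NEI}
A metric induced on a closed surface by a minimal immersion into a unit
sphere is extremal for $\Lambda_{N(2)}.$ Conversely, a metric extremal
for $\Lambda_k$ and scaled so that $\lambda_k=2$ is induced by such an
immersion.
\end{Theorem}

The number $N(2)$ has been computed family by family: for bipolar Lawson
surfaces by Lapointe~\cite{Lapointe}, for Lawson surfaces, Otsuki tori
and $T_{a,b,c}$ by Penskoi~\cite{Penskoi2012,Penskoi2013,Penskoi2015},
and for bipolar Otsuki tori by Karpukhin~\cite{Karpukhin2014}. All these
surfaces lie in $\mathbb{S}^5$ and have at most one gap.
Karpukhin~\cite{Karpukhin2013} and Causley~\cite{Causley} checked that
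only two of their metrics are maximal. These are the maximizers of
$\Lambda_1$ on the Klein bottle~\cite{JNP,EGJ} and on the torus.
Theorem~\ref{bounds} extends their conclusion to all metrics of
revolution.

We shall use two known inequalities for arbitrary metrics on the torus,
\begin{equation}\label{known}
\Lambda_1(\mathbb{T}^2,g)\le\frac{8\pi^2}{\sqrt3},\qquad
\sup_g\Lambda_k(\mathbb{T}^2,g)\ge8\pi(k-1)+\frac{8\pi^2}{\sqrt3}.
\end{equation}
The first is due to Nadirashvili~\cite{Nadirashvili}, see
also~\cite{CKM}, and the second to Colbois and El Soufi~\cite{CE}. Kao,
Lai and Osting~\cite{KLO} conjectured that the second one is an
equality. A proof for $k=2$ is given in the recent preprint by
Pigazzini~\cite{Pigazzini}, and for $k\ge3$ the conjecture appears to be
open. Theorem~\ref{bounds} proves the conjectured upper bound for all
$k$ for metrics of revolution.

\subsection{From the Takahashi theorem to the Hill equation}

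By the Takahashi theorem~\cite{Takahashi}, an isometric immersion of a
surface into a unit sphere is minimal if and only if its components are
eigenfunctions with eigenvalue $2.$ For the metric~\eqref{g} this means
$f_{xx}+f_{yy}+\rho f=0.$ Substituting $f=\varphi(y)e^{imx}$ we get
equation~\eqref{Hill} with $z=m^2$ and the boundary condition
\begin{equation}\label{BC}
\begin{cases}
\varphi(y+T)=e^{-im\theta}\varphi(y)&\text{on }\mathbb{T}^2_{T,\theta},\\
\varphi(y+T)=\varphi(y)=(-1)^m\varphi(-y)&\text{on }\mathbb{KL}_T.
\end{cases}
\end{equation}
The number $N(2)$ is the index of the form
$\iint(f_x^2+f_y^2-\rho f^2)\,dx\,dy.$ Hence
\begin{equation}\label{N}
N(2)=\sum_{m\in\Z}N_m,
\end{equation}
where $N_m$ is the number of eigenvalues $z>m^2$ of the
problem~\eqref{Hill}, \eqref{BC}.

We need three standard facts valid for any smooth periodic $\rho,$
see~\cite{MW,MO}. For $j\ge0$ let $B_j=[\beta_j,\gamma_j]$ be the
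closure of $\{\pi j<T\kappa<\pi(j+1)\},$ so that
$\gamma_0>\beta_0\ge\gamma_1>\beta_1\ge\dots$ and $\Sigma=\bigcup B_j.$

\begin{itemize}
\item[(F1)] The problem $\varphi(y+T)=e^{it}\varphi(y)$ has one
eigenvalue in each $B_j,$ the point where $D=\cos t,$ and no others. The
functions $D-1$ and $D+1$ are entire of order $1/2.$ Their zeros are the
periodic and the antiperiodic eigenvalues respectively, with
multiplicity. A real eigenfunction with $T\kappa=\pi\ell$ has $\ell$
zeros per period. The monodromy is $\pm\mathrm{Id}$ exactly at the
points where two segments $B_j$ touch.
\item[(F2)] If $\rho$ is even, then the eigenfunction of $\gamma_0$ is
even, and each pair $\beta_{j-1}\ge\gamma_j$ has one even and one odd
eigenfunction.
\item[(F3)] There is a function $w,$ holomorphic in the upper half-plane
and continuous in its closure, with $\re w\ge0$ and $\im w=\kappa$ on
$\R.$ As $z\to+\infty,$
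$w(z)=\sqrt z-\langle\rho\rangle/(2\sqrt z)+o(z^{-1/2}),$ where
$\langle\rho\rangle$ is the mean of $\rho.$ In the $n$-gap case
\begin{equation}\label{w}
w(z)=\int_{e_{2n}}^z\frac{Z(s)\,ds}{2\sqrt{R(s)}},\qquad
\sqrt{R}>0\text{ on }(e_{2n},\infty).
\end{equation}
\end{itemize}

\section{Deformation of finite-gap spectra}\label{deformation}

Formula~\eqref{w} makes sense for any set~\eqref{Sigma}. On the real
axis $\im w=\kappa,$ while $\re w$ vanishes on $\Sigma$ and is positive
elsewhere. Since $w$ is real near $+\infty$ and imaginary near
$-\infty,$ its expansion at infinity has no constant term. Thus
$w=\sqrt z+O(|z|^{-1/2}),$ and $\re w\ge0$ in the upper half-plane by
the maximum principle.

Fix real numbers $a_0<\dots<a_n.$ We parametrize the sets~\eqref{Sigma}
with $a_j\in\Sigma_j$ by $d=(d_0,\dots,d_{2n}),$ where
$e_{2j-1}=a_j-d_{2j-1}$ and $e_{2j}=a_j+d_{2j}.$ Let
$$
\mathcal{D}=\{d:\ d_i\ge0,\ \ d_{2j-2}+d_{2j-1}<a_j-a_{j-1}\}.
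$$
A zone that degenerates to a point is deleted before $\kappa$ and $w$
are formed. Define $\sigma:\mathcal{D}\to[0,\infty)^{2n+1}$ by
$$
\sigma_{2j-1}=\kappa(e_{2j-1})-\kappa(a_j),\qquad
\sigma_{2j}=\kappa(a_j)-\kappa(e_{2j}).
$$
Note that $\sigma_i=0$ if and only if $d_i=0.$

\begin{Proposition}\label{comparison}
Let $T\sigma(d)=\tilde T\sigma(\tilde d)$ with $T\ge\tilde T>0.$ Then
$d_i\le\tilde d_i$ for all $i.$ In particular, $\sigma$ is injective.
\end{Proposition}

\begin{proof}
The same zones degenerate for $d$ and $\tilde d.$ We delete them
together with their points $a_j$ and renumber. Write
$Tw=\Gamma+i\Theta,$ $\tilde T\tilde w=\tilde\Gamma+i\tilde\Theta$ and
$U=Tw-\tilde T\tilde w.$ By assumption $U(a_j)=0,$ and $\Theta,$
$\tilde\Theta$ take the same value $\Theta_j$ on their $j$-th gaps.

On $[a_{j-1},a_j]$ we have
$\Gamma(\Theta-\Theta_j)=\tilde\Gamma(\tilde\Theta-\Theta_j)=0,$ so that
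$$
\im U^2=-2\Gamma(\tilde\Theta-\Theta_j)-2\tilde\Gamma(\Theta-\Theta_j).
$$
Let $\xi_j$ be a common point of the two closed $j$-th gaps, or a point
between them if they are disjoint. Since $\Theta$ and $\tilde\Theta$ are
non-increasing, $\im U^2\le0$ on $[a_{j-1},\xi_j]$ and $\im U^2\ge0$ on
$[\xi_j,a_j].$ The same formula with $0$ in place of $\Theta_j$ gives
$\im U^2\le0$ on $[a_n,\infty).$ On $(-\infty,a_0]$ we have $\im U^2=0.$

Consider the functions
$$
V(z)=\frac{\prod_{j=0}^n(z-a_j)}{\prod_{j=1}^n(z-\xi_j)},\qquad
\Phi=\frac{U^2}{V}.
$$
Near $a_j$ one has $U=O(|z-a_j|^{1/2}),$ and $\Phi\to(T-\tilde T)^2$ at
infinity. So $\Phi$ is bounded in the upper half-plane. The signs found
above show that $\im\Phi\le0$ on $\R\setminus\{a_j\}.$ Therefore
$\im\Phi\le0$ in the upper half-plane.

If $T=\tilde T,$ then $\Phi=O(|z|^{-2}).$ By the Harnack inequality a
positive harmonic function is at least $\mathrm{const}/y$ at the points
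$iy,$ $y\ge1.$ Hence $\im\Phi\equiv0,$ so $\Phi\equiv0$ and
$d=\tilde d.$

If $T>\tilde T,$ then $\Phi$ is either a positive constant or has
negative imaginary part, so $\arg\Phi\in(-\pi,0].$ The points $a_j$ and
$\xi_j$ interlace, so $\arg V\in(0,\pi).$ Thus $U^2=\Phi V$ omits
$(-\infty,0],$ which means that $\re U\ne0$ in the upper half-plane.
Since $U\sim(T-\tilde T)\sqrt z,$ we get $\re U>0.$ Hence
$\Gamma\ge\tilde\Gamma$ on $\R$ and $\Sigma\subset\tilde\Sigma.$
\end{proof}

\begin{Proposition}\label{homeo}
The map $\sigma$ is a homeomorphism of $\mathcal{D}$ onto a relatively
open subset of $[0,\infty)^{2n+1}.$
\end{Proposition}

\begin{proof}
We first prove continuity. Let $d^{(p)}\to d$ in $\mathcal{D},$ and let
$R,$ $Z,$ $w,$ $\kappa$ correspond to $d.$ Passing to a subsequence, we
may assume that the same zones are degenerate for all $d^{(p)}$ and that
the polynomials $Z_p$ converge to some $Z_\infty.$ We have
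$R_p\to R_\infty=R\prod(z-a_j)^2,$ the product being taken over the
zones that collapse in the limit. Integrating from infinity, we see that
$w_p$ converges locally uniformly in the closed upper half-plane away
from the roots of $R_\infty.$ The limit satisfies
$w_\infty'=Z_\infty/(2\sqrt{R_\infty})$ and $w_\infty=\sqrt z+o(1).$

Near a collapsed zone, $w_\infty$ is the sum of a holomorphic function
and $C\log(z-a_j)$ with real $C.$ Since $\im w_\infty$ is non-increasing
on $\R,$ we have $C\ge0.$ Since $\re w_\infty\ge0,$ we have $C\le0.$
Thus $Z_\infty(a_j)=0,$ and the factors $z-a_j$ cancel in $w_\infty'.$
Moreover, $\re w_\infty=0$ on the remaining zones, which is the
condition defining $Z.$ Hence $w_\infty=w.$ So the monotone functions
$\kappa_p$ converge to the continuous function $\kappa$ outside a finite
set, and therefore locally uniformly. This gives
$\sigma(d^{(p)})\to\sigma(d).$

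Now extend $\sigma$ to the open set
$\{d\in\R^{2n+1}:(|d_i|)\in\mathcal{D}\}$ so that it commutes with
changes of signs of the coordinates. The extension is continuous and
injective, and the claim follows from invariance of domain.
\end{proof}

\begin{Proposition}\label{ray}
For $v\in[0,\infty)^{2n+1}$ there is $T_*\ge0$ such that the equation
$T\sigma(d)=v$ has a solution if and only if $T>T_*.$ The solution
$d(T)$ is unique and continuous. Its coordinates are non-increasing and
tend to $0$ as $T\to\infty.$ If $v\ne0,$ then $d(T)$ leaves every
compact subset of $\mathcal{D}$ as $T\downarrow T_*.$
\end{Proposition}

\begin{proof}
By Proposition~\ref{homeo}, the set $X$ of those $T>0$ for which a
solution exists is open and contains all large $T.$ Moreover, $d(T)$ is
continuous and tends to $0.$ Let $T_0\in X.$ By
Proposition~\ref{comparison}, for $T\in X\cap[T_0,\infty)$ the solution
stays in the compact set $\{0\le d_i\le d_i(T_0)\}\subset\mathcal{D}.$
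So $X\cap[T_0,\infty)$ is both closed and open in $[T_0,\infty).$ Hence
$X=(T_*,\infty).$ A limit point $d\in\mathcal{D}$ of $d(T)$ as
$T\downarrow T_*$ would satisfy $T_*\sigma(d)=v.$ For $v\ne0$ this would
give $T_*\in X,$ which is false.
\end{proof}

\section{Proof of Theorem~\ref{classification}}\label{proof1}

\subsection*{The maps}
Let $\rho$ be $n$-gap. Put $\epsilon_m=(-1)^{n-j}$ for
$m^2\in\Sigma_j,$ so that $|\Psi_m|^2=\epsilon_mP(m^2,y).$ Let
$\mathcal{P}$ be the set of non-negative vectors $t=(t_m),$ indexed by
the finitely many admissible integers, such that
\begin{equation}\label{moments}
\sum_m\epsilon_mt_mm^{2p}=0\quad(0\le p<n),\qquad
\sum_m\epsilon_mt_mm^{2n}=1.
\end{equation}
Since $P$ is monic of degree $n,$ for $t\in\mathcal{P}$ the map
$u=(\sqrt{t_m}\Psi_m)_m$ satisfies $|u|^2=1.$ In particular,
$\mathcal{P}$ is a compact polytope, possibly empty. From $|u|=1$ and
$u_{xx}+u_{yy}=-\rho u$ we get $|u_x|^2+|u_y|^2=\rho.$
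By~\eqref{psi}, the Hopf function
$\mathcal{H}(t)=|u_y|^2-|u_x|^2+2i\langle u_x,u_y\rangle$ equals
\begin{equation}\label{Hopf}
\mathcal{H}(t)=\rho-2\sum_mm^2t_m|\Psi_m|^2
+2i\sum_mmt_m\sqrt{|R(m^2)|}.
\end{equation}
It is an affine function of $t.$

At a vertex of $\mathcal{P}$ the columns of system~\eqref{moments} with
$t_m>0$ are linearly independent. So there are at most $n+1$ of them and
their squares $m^2$ are distinct. By the Vandermonde determinant there
are exactly $n+1,$ say $m_0^2<\dots<m_n^2,$ and
$\epsilon_{m_j}t_{m_j}=1/A'(m_j^2).$ These signs alternate, so
consecutive $m_j^2$ lie in different zones. Thus $m_j^2\in\Sigma_j$ and
$u=F_\m.$ Conversely, each admissible tuple gives a point of
$\mathcal{P}$ in this way. Expanding $P/A$ at infinity we find
$$
\sum_j\frac{m_j^2P(m_j^2,y)}{A'(m_j^2)}=\sum_jm_j^2-\sum_j\mu_j(y).
$$
Together with~\eqref{rho} this shows that $\mathcal{H}=H(\m)$ at this
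point.

Hence $0$ lies in the convex hull of the numbers $H(\m)$ if and only if
$\mathcal{H}(t)=0$ for some $t\in\mathcal{P}.$ For such $t$ the map $u$
is isometric for~\eqref{g}, and it is minimal by the Takahashi theorem.
The direct sum in statement~2) is congruent to such a map $u.$ This
proves statement~2) and sufficiency in statement~1).

We record for later use that for $n\ge1$ the inequality $\rho>0$ follows
from $\mathcal{H}(t)=0$ and need not be assumed. Indeed,
$\rho=|u_x|^2+|u_y|^2,$ and $t_m>0$ for some $m\ne0.$ At a zero of
$\rho$ both $\psi_{m^2}$ and $\psi_{m^2}'$ would vanish, which is
impossible.

\subsection*{Necessity}
Let $f=\sum_mf_m(y)e^{imx},$ with $f_{-m}=\bar f_m,$ be an isometric
minimal immersion into a unit sphere. The components of $f_m$
solve~\eqref{Hill}, \eqref{BC} with $z=m^2.$ So $f_m=0$ unless
$m^2\in\Sigma,$ and the sum is finite. Averaging $|f|^2=1,$
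$|f_x|^2=\rho/2$ and $\langle f_x,f_y\rangle=0$ over $x$ we get
\begin{equation}\label{averaged}
\sum_m|f_m|^2=1,\qquad2\sum_mm^2|f_m|^2=\rho,\qquad
\sum_mm\im(f_m'\cdot\bar f_m)=0.
\end{equation}

Products of two solutions of~\eqref{Hill} span the solutions of
$$
L_zq=q'''-4(z-\rho)q'+2\rho'q=0.
$$
This equation has the first integral
$\mathcal{R}(q)=\frac14(q')^2-\frac12qq''+(z-\rho)q^2,$ which vanishes
on squares of solutions. Unless the monodromy of~\eqref{Hill} is
$\pm\mathrm{Id},$ the $T$-periodic solutions of $L_zq=0$ form a line. At
a boundary point of $\Sigma$ this line is spanned by the square of the
periodic or antiperiodic eigenfunction.

Put
$$
Q(z,y)=\sum_m\frac{|f_m(y)|^2}{z-m^2}.
$$
Then $L_zQ=-4\sum_m(|f_m|^2)'=0.$ Clearing denominators we obtain a
$T$-periodic solution $q$ that is a monic polynomial in $z.$ So
$\mathcal{R}(q)$ is a monic polynomial in $z$ vanishing at all boundary
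points of $\Sigma.$ Therefore $\rho$ is $n$-gap for some $n.$

By~\eqref{psi}, $L_zP=0$ on $\Sigma,$ and hence for all $z.$ Thus
$Q=r(z)P$ with a rational function $r.$ Since $P(z,\cdot)\not\equiv0$
for every $z,$ the poles of $r$ are simple and lie among the $m^2.$ So
\begin{equation}\label{residues}
r(z)=\sum_a\frac{c_a}{z-a}=z^{-n-1}+O(z^{-n-2}),\qquad
\sum_{m^2=a}|f_m|^2=c_aP(a,\cdot).
\end{equation}

We now define $t_m\ge0,$ vanishing unless $m$ is admissible, such that
for each $a$
\begin{equation}\label{weights}
\sum_{m^2=a}|f_m|^2=\sum_{m^2=a}t_m|\psi_a|^2,\qquad
\sum_{m^2=a}m\im(f_m'\cdot\bar f_m)=\sum_{m^2=a}mt_m\sqrt{|R(a)|}.
\end{equation}
If $a=m^2$ is an edge, then $f_m=\alpha_m\psi_a$ with a constant vector
$\alpha_m,$ and we take $t_m=|\alpha_m|^2.$

Let $a=m^2$ be an interior point of $\Sigma.$ Then $\psi_a^2,$
$|\psi_a|^2,$ $\bar\psi_a^2$ are linearly independent, and
$|f_m|^2=|f_{-m}|^2$ is a multiple of $|\psi_a|^2$ by~\eqref{residues}.
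On the Klein bottle $f_m$ is a constant vector times one real solution,
even or odd. The square of a non-zero real solution is not a multiple of
$|\psi_a|^2,$ so $f_m=0$ and we take $t_m=0.$ On the torus write
$f_m=\alpha_m\psi_a+\bar\alpha_{-m}\bar\psi_a.$ By~\eqref{BC},
$\alpha_m=0$ unless $m$ is admissible. The terms with $\psi_a^2$ and
$\bar\psi_a^2$ in $|f_m|^2$ must vanish, so
$$
|f_m|^2=(|\alpha_m|^2+|\alpha_{-m}|^2)|\psi_a|^2,\qquad
\im(f_m'\cdot\bar f_m)=(|\alpha_m|^2-|\alpha_{-m}|^2)\sqrt{|R(a)|},
$$
and we take $t_m=2|\alpha_m|^2.$

By~\eqref{residues} and~\eqref{weights}, $t$ satisfies~\eqref{moments}.
By~\eqref{Hopf}, \eqref{averaged} and~\eqref{weights},
$\mathcal{H}(t)=0.$ This proves necessity. The last sentence of
statement~1) follows from Theorem~\ref{NEI}.

\subsection*{Statements 3) and 4)}
We use Theorem~\ref{NEI} and~\eqref{N}. By (F1) and (F2), the
eigenvalues of~\eqref{Hill}, \eqref{BC} correspond to the values
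$T\kappa=|t|$ on the torus and $T\kappa=2\pi p$ on the Klein bottle,
with $t$ and $p$ as in the statement. An eigenvalue exceeds $m^2$ if its
value of $T\kappa$ is less than $T\kappa(m^2).$ If the two values are
equal, it exceeds $m^2$ only when it is an edge $e_{2j-1}$ and
$m^2\in[e_{2j-2},e_{2j-1}).$ This gives $N_m.$ Expanding~\eqref{w} and
comparing with (F3) we get $\langle\rho\rangle=\sum e_i-2\sum\zeta_j,$
which gives $\Lambda_k=2\Area.$

Statement~4) is Proposition~\ref{ray} with $a_j=m_j^2$ and
$$
v=(\omega_0-\pi\ell_1,\ \pi\ell_1-\omega_1,\ \dots,\
\pi\ell_n-\omega_n,\ \omega_n).
$$
No zone degenerates because $\ell_1>\dots>\ell_n>0.$ $\Box$

\section{Proof of Theorem~\ref{families}}\label{proof2}

\subsection*{Statement 1)}
Apply Proposition~\ref{ray} with $a_j=m_j^2$ and $\omega_j=\pi\ell_j$
for $0\le j\le n.$ The non-zero coordinates of $d(T)$ are the lengths
$d_2,d_4,\dots,d_{2n}$ of the bounded zones. Their sum is continuous and
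tends to $0$ as $T\to\infty.$ It decreases strictly, since different $T$
give different $d.$

Suppose that the sum never exceeds $m_0^2,$ and fix $T_1>T_*.$ For
$T_*<T\le T_1$ we then have $d_{2n}(T)\le m_0^2$ and
$d_{2j}(T)\le m_0^2-d_{2n}(T_1)$ for $1\le j<n.$ By~\eqref{spacing},
$d(T)$ stays in a compact subset of $\mathcal{D},$ which contradicts
Proposition~\ref{ray}. So the sum equals $m_0^2$ for exactly one $T.$

For this $T$ the tuple $\m$ is admissible on $\mathbb{T}^2_{2T,0}$ and
$H(\m)=0.$ By Section~\ref{proof1},
$F_\m=(\varphi_j(y)e^{im_jx})_j$ is a minimal immersion. The
$\varphi_j$ are real and $\varphi_j(y+T)=(-1)^{\ell_j}\varphi_j(y).$ The
immersion is linearly full because the $m_j$ are positive and distinct.
For $n=1$ the point $(\varphi_0,\varphi_1)$ runs around the unit circle,
which gives the Lawson surface.

\subsection*{Statement 2)}
A map preserving $F_\m$ preserves $\rho.$ If $T/q$ is a period of
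$\rho,$ then $q$ divides all $\ell_j,$ so $T$ is the least period. A
translation by $(x_0,pT)$ preserves $F_\m$ if and only if
$e^{im_jx_0}=(-1)^{p\ell_j}$ for all $j.$ Since the $m_j$ have no common
divisor, $x_0\in\pi\Z.$ Some $m_j$ and some $\ell_j$ are odd. Hence,
modulo $(2\pi,0)$ and $(0,2T),$ the only possible non-trivial
translation is $(\pi,T),$ and it occurs exactly in subcase~II).

Suppose that a map reversing $y$ preserves $F_\m.$ After a shift of $y$
it is $(x,y)\mapsto(x+x_0,-y).$ Then $\rho$ is even and each $\mu_j(0)$
is an edge. Each $\varphi_j$ is even or odd, and it is odd exactly when
$P(m_j^2,0)=0.$ In particular, exactly one of $\varphi_0,$ $\varphi_1$
is odd. It follows that $x_0\equiv\pi\pmod{2\pi},$ that $\varphi_j$ has
the parity of $m_j,$ and that $m_0+m_1$ is odd. Conversely, if
$m_0+m_1$ is odd, exactly one phase gives these parities. Namely,
$\mu_1(0)$ is the odd one of $m_0^2,$ $m_1^2,$ and for $j\ge2$ one takes
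$\mu_j(0)=e_{2j-1}$ if $m_j$ is odd and $\mu_j(0)=e_{2j-2}$ otherwise.
Subcases~I) and~II) exclude each other because $\ell_0=\ell_1.$

\subsection*{Statement 3)}
We first bound $T.$ Put $\Delta=m_1^2-m_0^2.$ Since
$\rho=2\sum m_j^2\varphi_j^2$ and $\sum\varphi_j^2=1,$ we have
$\rho-m_0^2\ge m_0^2+2\Delta(1-\varphi_0^2).$ Take an interval between
consecutive zeros of $\varphi_0,$ where we may assume $\varphi_0>0.$
There $\varphi_0$ is concave with a maximum $M\le1.$ Integrating
$\varphi_0''=-(\rho-m_0^2)\varphi_0$ from the maximum point gives
$$
(\varphi_0')^2\ge(M^2-\varphi_0^2)
\bigl(m_0^2+\Delta(2-M^2-\varphi_0^2)\bigr).
$$
Writing $\varphi_0=M\sin s$ we get
$(s')^2\ge m_0^2\sin^2s+m_1^2\cos^2s.$ By the Cauchy--Schwarz inequality
the length of the interval is at most
$$
\left(\pi\int_0^\pi\frac{ds}{m_0^2\sin^2s+m_1^2\cos^2s}\right)^{1/2}
=\frac{\pi}{\sqrt{m_0m_1}}.
$$
There are $\ell_1$ such intervals in a period, so
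$T\le\pi\ell_1/\sqrt{m_0m_1}\le\pi/m_0.$

Since $\zeta_j<e_{2j-1}<e_{2j},$ for $z<m_0^2$ we have
$|Z|/\sqrt{|R|}<(m_0^2-z)^{-1/2}.$ By~\eqref{kappa},
$T\kappa(0)-T\kappa(m_0^2)<Tm_0\le\pi.$ So there are no $2T$-periodic
eigenvalues in $[0,m_0^2).$ Put $\nu_j=\ell_j-\ell_{j+1}.$ The positive
$2T$-periodic eigenvalues are therefore the simple eigenvalues $m_j^2$
for $0\le j\le n$ and, for each $j\ge1,$ the simple eigenvalue $e_{2j}$
and $\nu_j-1$ double eigenvalues inside $\Sigma_j.$ We call the last two
kinds the upper eigenvalues of $\Sigma_j.$ There are $2\nu_j-1$ of them
with multiplicity, and they lie in $(m_j^2,(m_j+1)^2]$ because
$m_0^2\le2m_j+1.$

By~\eqref{N}, each eigenvalue $z$ contributes to $N(2)$ the number of
integers $m$ with $m^2<z$ for which its eigenfunction
satisfies~\eqref{BC}.

In subcase~III) all $m$ are allowed, and
$$
N(2)=\sum_{j=0}^n(2m_j-1)+\sum_{j=1}^n(2\nu_j-1)(2m_j+1)=2S-2n-1.
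$$
In subcases~I) and~II) each eigenfunction allows one parity of $m.$ For
the eigenvalue $m_j^2$ this is the parity of $m_j,$ which gives $m_j-1.$
An upper eigenvalue of $\Sigma_j$ gives $m_j+1$ if the allowed parity is
that of $m_j,$ and $m_j$ otherwise. If the first alternative occurs
$\nu_j-1+\chi_j$ times, then
$$
N(2)=\sum_{j=0}^n(m_j-1)
+\sum_{j=1}^n\bigl((2\nu_j-1)m_j+\nu_j-1+\chi_j\bigr)
=S-2n-1+\sum_{j=1}^n\chi_j.
$$

In subcase~II) the allowed parity is that of $T\kappa/\pi=\ell_j-i.$
Here $i=1,\dots,\nu_j-1$ occur twice and $i=\nu_j$ occurs once. Exactly
$\nu_j-1$ of these $i$ are even, so $\chi_j=0.$

In subcase~I) the allowed parity is that of the eigenfunction. By (F2)
each double eigenvalue gives both parities. The parity of
$\psi_{e_{2j}}$ is opposite to that of $m_{j+1},$ where we put
$m_{n+1}=1.$ So $\chi_j=1$ if $m_j\not\equiv m_{j+1}\pmod2$ and
$\chi_j=0$ otherwise. Theorem~\ref{NEI} now gives statement~3).

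\subsection*{Statement 4)}
Take $a_0=a^2,$ $a_1=b^2$ and $a_j=m_j^2$ for $j\ge2.$ Let
$d^0\in\mathcal{D}$ have the single non-zero coordinate $d_2=c^2-b^2.$
Then $\sigma(d^0)=s_0v^0,$ where $s_0>0$ and $v^0$ is the corresponding
coordinate vector. By Proposition~\ref{comparison}, the edge $e_2$ of
$\sigma^{-1}(sv^0)$ increases strictly through $c^2$ at $s=s_0.$

Let $v$ have the coordinates $v_{2j}=(\ell_j-\ell_{j+1})/\ell_1$ for
$j\ge1,$ the others being zero. Then $v\to v^0$ as $\ell_2/\ell_1\to0.$
By Proposition~\ref{homeo} and the intermediate value theorem, for small
$\ell_2/\ell_1$ there is $s$ such that $d=\sigma^{-1}(sv)$ has $e_2=c^2$
and is as close to $d^0$ as we wish. Put $T=\pi\ell_1/s.$ The tuples
$(a,b,m_2,\dots,m_n)$ and $(a,c,m_2,\dots,m_n)$ are admissible on
$\mathbb{T}^2_{2T,0}.$ Their numbers $H$ are real and close to
$c^2-a^2-b^2>0$ and $b^2-a^2-c^2<0$ respectively. So a convex
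combination with positive weights vanishes, and Section~\ref{proof1}
gives the immersion. Its $n+2$ frequencies are distinct, and $\Psi_a$ is
real if $a=0.$ This gives the dimension of the sphere.

Finally, let $a+b$ and $c+m_2$ be odd. In each of the first two gaps
take for $\mu_j(0)$ the edge that is an odd square, and in the other
gaps proceed as in statement~2). Then all components descend to
$\mathbb{KL}_{2T}.$ $\Box$

\section{Proof of Theorem~\ref{bounds}}

We start with a periodic version of the reverse Lieb--Thirring
inequality. For decaying potentials this inequality is due to Glaser,
Grosse and Martin~\cite{GGM} and to Schmincke~\cite{Schmincke}.

\begin{Proposition}\label{trace}
For every smooth periodic $\rho$ one has
$\langle\rho\rangle\le\frac4\pi\int_0^\infty\kappa(s^2)\,ds.$
\end{Proposition}

\begin{proof}
In the first quadrant consider
$$
h(\xi)=w(\xi^2)+\frac1\pi\int_\R\frac{\kappa(s^2)\,ds}{\xi-s}.
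$$
By (F3), $\im h$ tends to $0$ on the positive real axis, so $h$ extends
by reflection to the right half-plane. After integration by parts the
real part of the second term is
$\frac1\pi\int_0^\infty\log\bigl|\frac{\xi+s}{\xi-s}\bigr|\,
d(-\kappa(s^2))\ge0.$ Thus $\re h\ge0.$ Since $h(x)/x\to1$ as
$x\to+\infty,$ the Herglotz representation gives $h(x)\ge x$ for $x>0.$
It remains to note that
$$
h(x)=x+\frac1x\left(\frac2\pi\int_0^\infty\kappa(s^2)\,ds
-\frac{\langle\rho\rangle}2\right)+o(x^{-1}).
$$
\end{proof}

Scale $g$ so that $\lambda_k=2.$ Then $N=N(2)\le k$ and
$\Lambda_k=2\Area.$ Note that $\gamma_0>0$ because $\rho>0.$

\subsection*{The Klein bottle}
Put $\vartheta(s)=T\kappa(s^2)/(2\pi).$ For $s\ge0$ this function is
continuous, non-increasing and not constant. By Proposition~\ref{trace},
$$
\Lambda_k=\pi T\langle\rho\rangle\le8\pi\int_0^\infty\vartheta(s)\,ds
<8\pi\sum_{m\ge0}\vartheta(m).
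$$
By (F1) and (F2), $\vartheta(m)\le N_m$ for even $m$ and
$\vartheta(1)\le N_1+1.$ For odd $m\ge3$ we use
$\vartheta(m)\le\vartheta(m-1)\le N_{m-1}.$ Since $N_{-m}=N_m,$
$$
\sum_{m\ge0}\vartheta(m)\le N_0+N_1+1+2(N_2+N_4+\dots)\le N+1\le k+1.
$$

\subsection*{The torus}
Put $I=\Lambda_k/(8\pi)=T\langle\rho\rangle/4.$ We claim that
\begin{equation}\label{claim}
I<N\ \text{ for even }N,\qquad
I\le N-1+\frac{\pi}{\sqrt3}\ \text{ for odd }N,
\end{equation}
the second inequality being strict for $N>1.$ Since $N\le k$ and
$1<\pi/\sqrt3<2,$ this implies both bounds of statement~2).

Let $J$ be the number of positive $\beta_j.$ For $j<J$ put
$r_j=\sqrt{\beta_j}$ and $K_j=2\lceil r_j\rceil-1\ge\max(r_j,1).$ By
(F1), the segment $B_j$ contributes to $N_m$ whenever $|m|<r_j.$ Hence
\begin{equation}\label{lower}
N\ge K_0+\dots+K_{J-1}.
\end{equation}
Further, $N\equiv N_0\pmod2,$ and $N_0$ is the number of positive terms
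in the sequence $\gamma_0>\beta_1\ge\gamma_2>\beta_3\ge\dots$ So if $N$
is even, then $J=N_0\ge2$ and $\gamma_J\le0.$

\medskip\noindent\emph{Case 1: $J\ge2.$}
Now put $\vartheta(s)=T\kappa(s^2)/\pi$ and
$I_j=\int_0^\infty\min\{1,(\vartheta(s)-j)_+\}\,ds.$
Proposition~\ref{trace} gives $I\le I_0+\dots+I_J.$ Clearly
$I_j\le r_{j-1}$ for $1\le j\le J.$

Let us show that $I_0+I_1<2r_0.$ For $0<t<1$ let $z_0\in B_0$ and
$z_1\in B_1$ be the points where $D=\cos\pi t.$ Then
$I_0+I_1=\int_0^1(\sqrt{z_0}+\sqrt{z_1})\,dt.$ The zeros $\eta$ of $D+1$
are $\beta_0,$ $\gamma_1$ and numbers less than $\beta_1.$ The Hadamard
factorization gives $\prod_\eta\frac{z_1-\eta}{z_0-\eta}=1,$ and the
factors with $\eta<\beta_1$ lie in $(0,1).$ Therefore
$$
(\beta_0-z_1)^2\ge(\beta_0-z_1)(\gamma_1-z_1)
>(z_0-\beta_0)(z_0-\gamma_1)\ge(z_0-\beta_0)^2.
$$
So $z_0+z_1<2\beta_0,$ and $\sqrt{z_0}+\sqrt{z_1}<2r_0$ as required.
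Since $2r_0\le K_0+1,$ inequality~\eqref{lower} yields
\begin{equation}\label{almost}
I<N+1-K_{J-1}+I_J.
\end{equation}
If $\gamma_J\le0,$ then $I_J=0$ and $I<N.$ This settles all even $N.$

Let $\gamma_J>0$ and put $G=\frac12(1-(-1)^JD).$ On $B_J$ one has
$G=\cos^2(\pi\delta/2),$ where $\delta=J+1-T\kappa/\pi.$ Since
$0\in[\beta_J,\gamma_J),$ we have $0<G(0)\le1$ and $G'(0)\le0.$ For
$0\le z<\gamma_J$ write
$$
G(z)=G(0)\,e^{zG'(0)/G(0)}\prod_{G(\eta)=0}
\Bigl(1-\frac z\eta\Bigr)e^{z/\eta}.
$$
All factors lie in $(0,1].$ We keep only those with $\eta=\gamma_J$ and
$\eta=\beta_{J-1}.$ The function $(1-u)e^u$ decreases on $[0,1],$ so for
$u=z/\beta_{J-1}$ we get
$$
\cos^2(\pi\delta/2)\le(1-u)^2e^{2u}\le1-u^2.
$$
Thus $\delta\ge2u/\pi,$ and
$$
I_J\le\int_0^{r_{J-1}}\Bigl(1-\frac{2s^2}{\pi r_{J-1}^2}\Bigr)ds
=\Bigl(1-\frac2{3\pi}\Bigr)r_{J-1}\le K_{J-1}-\frac2{3\pi}.
$$
By~\eqref{almost}, $I<N+1-\frac{2}{3\pi}<N+0.79<N-1+\frac{\pi}{\sqrt3}.$

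\medskip\noindent\emph{Case 2: $J\le1.$}
Here $N$ is odd. We shall prove that
\begin{equation}\label{hex}
I\le\frac{\pi}{2\sqrt3}(N+1),
\end{equation}
which implies~\eqref{claim} because $\pi<2\sqrt3.$

Let $\gamma_0=c^2,$ $c>0,$ and let $\phi>0$ be the corresponding
periodic eigenfunction. Then
$\int_0^T\rho=c^2T-\int_0^T(\phi'/\phi)^2,$ so $I\le c^2T/4.$ The test
function $\phi(y)e^{i\eta y}$ shows that the largest eigenvalue with the
multiplier $e^{i\eta T}$ is at least $c^2-\eta^2.$

Suppose first that $cT>2\pi.$ Taking $\eta=\pi/T$ we get
$\beta_0>3c^2/4,$ so $J=1.$ Consider the potential
$r_0^{-2}\rho(y/r_0)$ on $\mathbb{T}^2_{r_0T,\pi}.$ For it
$\gamma_0<4/3,$ $\beta_0=1$ and $\beta_1\le0.$ Hence it has $N_0=1$ and
$N_m=0$ for $m\ne0,$ that is, $\lambda_1\ge2.$ The first inequality
in~\eqref{known} gives $I/r_0\le\pi/\sqrt3.$ Since $2r_0\le N+1$
by~\eqref{lower}, we obtain~\eqref{hex}.

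Suppose now that $cT\le2\pi.$ The lattice
$$
\mathcal{L}=\{(m,\eta)\in\Z\times\R:\ m\theta+\eta T\in2\pi\Z\}
$$
has $T/(2\pi)$ points per unit area. Let $X$ be the set of those $m$ for
which $m^2+\eta^2<c^2$ for some $(m,\eta)\in\mathcal{L}.$ The test
function shows that $N_m\ge1$ for $m\in X.$ So $|X|=2p+1\le N,$ where
$p$ is the number of positive elements of $X.$ Colour $0,1,2,\dots$ one
after another in $p+1$ colours so that distinct integers whose
difference lies in $X$ get different colours. Give each point
$(m,\eta)\in\mathcal{L}$ with $m\ge0$ the colour of $m.$ Two points of
the same colour are at distance at least $c.$ For different $m$ this
follows from the colouring, and for equal $m$ from $2\pi/T\ge c.$ By
Thue's theorem on the densest packing of discs, a set with this property
has at most $2/(\sqrt3c^2)$ points per unit area. Therefore
$T/(2\pi)\le2(p+1)/(\sqrt3c^2),$ and $I\le c^2T/4\le\pi(p+1)/\sqrt3.$
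This gives~\eqref{hex} and completes the proof of~\eqref{claim}.

\subsection*{Sharpness and statement 3)}
The unit sphere and the projective plane of radius $\sqrt3$ both have
$\lambda_1=2.$ Their areas are $4\pi$ and $6\pi.$ Remove two antipodal
discs from the sphere and one disc from the projective plane, all with
the same small perimeter. Glue $k$ such spheres into a closed chain,
which is a torus. Alternatively, glue $k-2$ spheres into a chain with a
projective plane at each end, which is a Klein bottle. In both cases we
get a metric~\eqref{g} with continuous $\rho.$

By Neumann bracketing, $\lambda_k$ is at least the smallest non-zero
Neumann eigenvalue of the $k$ pieces. This eigenvalue tends to $2$ as
the discs shrink, see~\cite{Anne}. The areas tend to $4\pi k$ and
$4\pi(k+1)$ respectively. A uniformly small smoothing of $\rho$ changes
$\Lambda_k$ arbitrarily little. So the bounds $8\pi k$ and $8\pi(k+1)$
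are sharp.

Statement~3) now follows on the Klein bottle from sharpness, and on the
torus from the second inequality in~\eqref{known}. $\Box$

\section{Tori defined by higher Lam\'e functions}

For $n=1$ the Dubrovin equation gives $\mu_1=e_0+(e_1-e_0)\sn^2s,$ where
$s=\sqrt{e_2-e_0}\,y$ and the modulus is given by
$\mathsf{k}^2=(e_1-e_0)/(e_2-e_0).$ Equation~\eqref{Hill} becomes the
Lam\'e equation
$$
\varphi_{ss}+(h-2\mathsf{k}^2\sn^2s)\varphi=0.
$$
The surfaces $T_{a,b,c}$ are built from its solutions $\sn,$ $\cn$ and
$\dn.$ As reported in~\cite{Penskoi2015}, Polterovich conjectured that
the subsequent periodic solutions also produce minimal tori. These are
the even and odd solutions $\Ec_1^r$ and $\Es_1^r$ with $r\ge2$ zeros
per period of the potential. The conjecture holds for each $r.$

\begin{Proposition}
Let $r\ge2,$ and let $a,b$ be positive integers with $2a^2<b^2.$ For a
suitable modulus and suitable non-zero constants $C_i,$ the map
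$$
\bigl(C_1\Ec_1^r(s)e^{iax},\ C_2\Es_1^r(s)e^{iax},\
C_3\cn(s)e^{ibx}\bigr)
$$
is a minimal immersion of a torus into $\mathbb{S}^5.$
\end{Proposition}

\begin{proof}
Apply Proposition~\ref{ray} with $a_0=a^2,$ $a_1=b^2$ and
$v=(\pi(r-1),0,\pi).$ Since $a^2<b^2-a^2,$ the set
$\{d_1=0,\ d_0+d_2\le a^2\}$ is compact in $\mathcal{D}.$ So
$d_0+d_2=a^2$ for some $T.$ The tuples $(\pm a,b)$ are admissible on
$\mathbb{T}^2_{2T,0},$ and
$$
H(a,b)+H(-a,b)=2(d_0+d_2-a^2)=0.
$$
By Section~\ref{proof1}, the map
$(\Psi_a/\sqrt2,\Psi_{-a}/\sqrt2,\Psi_b)/\sqrt{b^2-a^2}$ is a minimal
immersion. It is congruent to
$$
(\re\psi_{a^2}\,e^{iax},\ \im\psi_{a^2}\,e^{iax},\
\psi_{b^2}e^{ibx})/\sqrt{b^2-a^2}.
$$
Here $\psi_{b^2}$ is a multiple of $\cn s,$ since $b^2=e_1.$ Normalize
$\psi_{a^2}(0)$ to be real. As $|\psi_{a^2}|$ is even,
$\re\psi_{a^2}$ is even and $\im\psi_{a^2}$ is odd. Both have $r$ zeros
per period because $T\kappa(a^2)=\pi r.$
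\end{proof}

\end{document}
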